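# Renormalization of Unicritical Diffeomorphisms via Closest Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crovisier, Lyubich, Pujals and Yang showed that the renormalizations of a regularly unicritical diffeomorphism of the disk are eventually Hénon-like and super-exponentially thin. We give a short proof, which follows the images of one horizontal segment and uses neither Pesin charts nor an ordering of the limit set. The thinness exponent comes out arbitrarily close to 1. The original statement needs some corrections, which we list. One conclusion, periodicity of the rectangle itself, is obtained in a weaker form at certain exceptional levels, of which there are finitely many for bounded combinatorics.

## 1. Introduction

The return map of a unimodal map to a periodic interval around its critical value is again unimodal, because the other intervals of the cycle miss the critical point. For a dissipative diffeomorphism of the disk this reasoning fails. A periodic disk may pass beside a tangency without containing it and be folded all the same. Returns with two folds do occur in the Hénon family [Mi].

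Renormalization of nearly one-dimensional Hénon maps was developed in [dCLM]. Crovisier, Lyubich, Pujals and Yang [CLPY1] left the perturbative regime by introducing *regularly unicritical* maps, and proved that their deep returns are Hénon-like. That proof combines a quantitative Pesin theory [CLPY2], a classification of the points of the limit set by regularity, and a total order on this set. The sequels [CLPY3, Y] start from Hénon-like returns, and we know of no other proof. Our goal is a direct one that uses no result of these papers.

### 1.1. Hénon-like maps

A $C^r$-diffeomorphism $(x,y)\mapsto(f(x,y),x)$ defined on a rectangle is *Hénon-like* if each $f(\cdot,y)$ has exactly one critical point, and that point is non-degenerate. It is *$\beta$-thin* if $\|\partial_yf\|_{C^{r-1}}<\beta$. Invariance of the rectangle will be stated separately.

### 1.2. Renormalizability

Let $r\ge2$. Let $F:\Omega\to F(\Omega)\Subset\Omega$ be a $C^r$-diffeomorphism of a Jordan domain, with $0<\operatorname{Jac}F<1$. A Jordan domain $\mathcal D$ is *$R$-periodic* if $F^R(\mathcal D)\Subset\mathcal D$ and $F^i(\mathcal D)\cap\mathcal D=\varnothing$ for $0<i<R$. The map is *infinitely renormalizable* if it has $R_n$-periodic domains $\mathcal D^1\Supset\mathcal D^2\Supset\cdots$ with $r_n:=R_{n+1}/R_n\ge2$. Its *limit set* is the compact invariant set
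$$\Lambda=\bigcap_n\bigcup_{i\ge R_n}F^i(\mathcal D^n).$$

We assume that $F$ is *mildly dissipative*: for each ergodic measure not carried by a sink and almost every $p$, the component of $W^{ss}(p)\cap\Omega$ through $p$ is an arc with both ends on $\partial\Omega$. Then $F|_\Lambda$ has a unique invariant probability measure $\mu$, with exponents $0$ and $\log\lambda<0$ (Proposition 3.1).

### 1.3. Regular unicriticality

Write $p_k=F^k(p)$.

**Definition 1.1** [CLPY1]. Let $0<\epsilon<\delta<1$. The map $F$ is *$(\delta,\epsilon)$-regularly unicritical* if the following hold.

i) There are a *critical value* $c\in\Lambda$ and a direction $E^*$ at $c$ with
$$\|DF^k|_{E^*}\|=\lambda^{k+o(k)},\qquad \|DF^{-k}|_{E^*}\|=\lambda^{o(k)}\qquad(k\to+\infty),\tag{1.1}$$
and the strong stable and center manifolds $W^{ss}$, $W^c$ of $c$ have a quadratic tangency.

ii) For every $t>0$ there is $L$ such that, for every $N$, each $p\in\Lambda$ outside the disks $B(c_{-i},t\lambda^{\epsilon i})$, $0\le i<N$, has a direction $E$ with
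$$\|DF^k|_E\|\le L\lambda^{(1-\delta)k}\quad\text{for }k\le N.\tag{1.2}$$

The exponent $1-\delta$ is the one used in the body of [CLPY1] and in [Y]. Of the center manifold we use only that it is a $C^2$-curve tangent to $E^*$, and that $F^{-k}(W^c)$ has curvature $O(\lambda^{-k/2})$ at $c_{-k}$. Replacing $\mathcal D^n$ by an iterate, we assume $c\in\mathcal D^n$.

### 1.4. Statement of the main result

Call the level $n$ *exceptional* if $|c_{2R_n}-c_{3R_n}|<\lambda^{R_n/20}$.

**Main Theorem.** *Let $F$ be a mildly dissipative, infinitely renormalizable $C^r$-diffeomorphism that is $(\delta,\epsilon)$-regularly unicritical with $\delta<10^{-8}$. Let $\eta>0$. For all large $n$ there are a quadrilateral $\mathcal V^n$, intervals $J^n$ and $I^n\Subset\tilde I^n$, and $C^r$-diffeomorphisms*
$$\Psi^n:(\mathcal V^n,c)\to(J^n\times\tilde I^n,0),\qquad h_n:J^n\to I^n,$$
*with the following properties.*

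i) *$\Lambda\cap\mathcal D^n\Subset\mathcal V^n\Subset\mathcal V^{n-1}$.*

ii) *$\|(\Psi^n)^{\pm1}\|_{C^{r-1}}=O(1)$ and $\|\Psi^n-\Psi^{n-1}|_{\mathcal V^n}\|_{C^{r-1}}<\lambda^{(1-\eta)R_{n-1}}$.*

iii) *The chart $\Phi^n=(h_n\times\mathrm{id})\circ\Psi^n$ extends over $F^{R_n}(\mathcal V^n)$, and $F_n=\Phi^n\circ F^{R_n}\circ(\Phi^n)^{-1}$ is a $\lambda^{(1-\eta)R_n}$-thin $C^r$-Hénon-like map. So is its affine normalization $\mathcal R^n(F)$.*

iv) *If $n$ is not exceptional, $\mathcal V^n$ is $R_n$-periodic. If $n$ is exceptional, $\mathcal V^n$ compactly contains the $R_n$-periodic domain $F^{2R_n}(\mathcal D^n)$. Along exceptional levels, $r_n\to\infty$.*

**Remark 1.2.** The hypotheses are those of [CLPY1], with no restriction on the combinatorics, and $\eta$ is arbitrary where it was a power of $\delta$. The conclusion differs from the printed one in four ways.

(a) There, one chart is both bounded and conjugates to Hénon form. This cannot hold. It would keep $\|DF^{R_n}(c_{-R_n})\|$ bounded, whereas this norm tends to infinity for the period-doubling maps of [dCLM]. Section 14 of [CLPY1] and the sequels use two charts with the same foliations, as we do.

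(b) In ii) the printed index $R_n$ is replaced by $R_{n-1}$, and one derivative is lost. Both changes agree with [CLPY3, Y], which assume $F\in C^{r+1}$ to obtain $C^r$ bounds. Nothing is lost in iii).

(c) A map $(f(x,y),x)$ never sends a square compactly into itself. So, as in [Y], $\tilde I^n$ is longer than $I^n$, by as little as one likes.

(d) At exceptional levels we prove less than is printed: the periodic domain lies inside the rectangle instead of being the rectangle. There the return map resembles $x^2-2$. A Hénon map just before its boundary crisis has a trapping disk but no trapping rectangle, so we expect that the exception cannot be removed. We do not prove this.

### 1.5. Conventions

We write $v_k=DF^k(v)$ for vectors, $J_k=F^k(J)$ for arcs, and $|J|$ for length. Orthonormal coordinates $(x,y)$ are centered at $c$, with $E^*$ vertical. The *depth* of a point is
$$D(p)=\log_\lambda d(p),\qquad d(p)=|p-c|.$$
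We fix $K=400$, a number $\sigma>0$ that is very small in terms of $\epsilon,\eta,r,K$, and $\tau=\sigma^2$. Constants $C$ depend on $F$, on $\sigma$, and on thresholds fixed earlier. Non-integer times are rounded.

## 2. Presentation of the Main Concepts and Arguments

A passage at distance $d$ from $c$ costs a tangent vector a factor $d$, provided the point is *pinched*, meaning that its past follows the past of $c$ for long enough. Points of $\Lambda$ are pinched (Section 4). Along pinched orbits such passages are the only significant losses of derivative (Section 5).

We then pull a neighborhood of $c$ back along $c_{-1},\dots,c_{-N}$, up to a closest return. A second fold could appear only if some intermediate arc stretched from distance $a$ to distance $a^K$ from $c$. A Denjoy estimate bounds the distortion of the later iterates of that arc by a *universal* power of $a$ (Section 6). This produces a sink attracting $c$, which is absurd (Section 7).

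In Section 8 the pullback is used twice. First it yields a saddle of period less than $R_n$, whose stable manifold separates the piece containing $c$ from the other pieces. Then it yields the chart.

Pinching, slow recurrence and the form of the charts come from [CLPY1]. Critical directions are understood as in [PR, CP2], and Lemma 4.1(c) has a counterpart in [CP2]. Following the critical orbit after a close return, and the use of most contracted directions, go back to [BC]. Our records are Pliss times. The distortion argument descends from Denjoy and Schwartz [S], with lengths summed through disjoint stable leaves as in [PS]. The boxes of Section 7 imitate the nice intervals of [Ma]. Separation by stable manifolds is taken from [CP1, CPT].

Besides basic Pesin theory, we quote three results.

* **[Fu]** For a uniquely ergodic system $(X,\mu)$ and a continuous subadditive sequence $\varphi_k$, one has $\limsup\frac1k\max\varphi_k\le\inf\frac1k\int\varphi_k\,d\mu$.
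* **[BG, Theorem A]** A compact invariant set on which $\|DF^k\|^2/\operatorname{Jac}F^k$ grows uniformly exponentially has a dominated splitting.
* **[PS, Theorem B]** Let a $C^2$-diffeomorphism of a compact surface have a compact invariant set of non-wandering points with a dominated splitting, all of whose periodic points are hyperbolic saddles. Then this set is the union of a hyperbolic set and finitely many periodic closed curves.

## 3. Uniform Estimates and Stable Leaves

Let $F$ be as in the Main Theorem, and put $\mathcal A^n=F^{R_n}(\overline{\mathcal D^n})$. The *pieces* $F^i(\mathcal A^n)$, $0\le i<R_n$, are disjoint closed disks permuted cyclically. Their unions form a basis of forward invariant neighborhoods of $\Lambda$. Hence $\Lambda$ has no periodic point, and
$$\text{no point of a piece of level }n\text{ converges to a cycle of period less than }R_n.\tag{3.1}$$

### 3.1. Unique ergodicity

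The following is presupposed by Definition 1.1. We include a proof, following [CP1, CLPY1]. It is our only use of mild dissipativity.

**Proposition 3.1.** *$F|_\Lambda$ is uniquely ergodic, with one zero and one negative exponent.*

*Proof.* The *fiber* $Z(p)$, the intersection of the pieces containing $p$, is a continuum. An ergodic measure $\mu$ on $\Lambda$ gives fibers measure zero. It is not carried by a sink, so exactly one exponent is negative. If the other were positive, then $W^u(p)\subset Z(p)$ would meet $W^s(q)$ for all nearby $p,q$ in a Pesin block. This forces $Z(p)=Z(q)$, a contradiction.

On a compact set of measure close to 1, choose uniformly contracted arcs $W(p)\subset W^{ss}(p)$ through $p$, varying continuously and ending outside $\overline{F(\Omega)}$. The arc $W(q)$ misses every fiber other than $Z(q)$. Outside countably many fibers, $W(p)$ is a limit from both sides of arcs of other fibers, so $Z(p)\subset W(p)$. By recurrence, $Z(p)\subset F^k(W(p_{-k}))$ for arbitrarily large $k$. Thus almost every fiber is a point. All invariant measures give the pieces the same masses, so $\mu$ is unique. ∎

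**Lemma 3.2.** *For each $\kappa>0$ there is a forward invariant neighborhood of $\Lambda$ on which, for all $k\ge0$,*
$$\|F^k\|_{C^r}\le C\lambda^{-\kappa k},\qquad \operatorname{Jac}F^k\ge C^{-1}\lambda^{(1+\kappa)k},\qquad \|\operatorname{Jac}F^k\|_{C^{r-1}}\le C\lambda^{(1-\kappa)k}.\tag{3.2}$$

*Proof.* Apply [Fu] to $\log\|DF^k\|$ and $\pm\log\operatorname{Jac}F^k$. The resulting bounds for one large iterate hold near $\Lambda$, and can be iterated there. By the chain rule, each higher derivative is a sum of $k^{O(r)}$ terms, each bounded by a product of $O(r)$ norms $\|DF^j\|$ with $j\le k$. ∎

All orbits below lie in the neighborhood for $\kappa=\tau^2$. For orbits tending to $\Lambda$ we may take $\kappa=o(1)$.

### 3.2. Leaves

**Lemma 3.3** (Comparison). *Let $v$ be a unit vector at $z$, and put*
$$\Theta_i=\sum_{l=i}^m\operatorname{Jac}F^{l-i}(z_i)\,\frac{|v_i|^2}{|v_l|^2}.$$
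*Then for $i\le k\le m$,*
$$\|DF^{k-i}(z_i)\|\le C\,\Theta_i\,|v_k|/|v_i|.\tag{3.3}$$
*If $\Sigma:=\sum_{i<m}\Theta_{i+1}|w_i-z_i|\le1/C$, then $\|DF^k(w)-DF^k(z)\|\le C\,\Sigma\,\Theta_0|v_k|$.*

*Proof.* In the orthonormal frames beginning with $v_l/|v_l|$, the matrices $DF(z_l)$ are triangular with diagonal entries $|v_{l+1}|/|v_l|$ and $\operatorname{Jac}F(z_l)\,|v_l|/|v_{l+1}|$. Multiplying them gives (3.3). The second claim follows by induction on $k$ from (3.3) and
$$DF^k(w)-DF^k(z)=\sum_{i<k}DF^{k-i-1}(z_{i+1})\big(DF(w_i)-DF(z_i)\big)DF^i(w).\qquad∎$$

Say that $z$ is *$(L,m)$-regular* if $\|DF^k(z)\|\ge L^{-1}\lambda^{3\sigma k}$ for $k\le m$. A unit covector $\zeta$ is *adapted* if some unit vector $v$ at $z$ has $|\zeta(v_m)|\ge|v_m|/2$ and $|v_m|\ge L^{-1}\lambda^{3\sigma m}$.

**Lemma 3.4** (Leaves). *Let $z$ be close to $\Lambda$ and $(L,m)$-regular, let $\zeta$ be adapted, and put $H=\zeta\circ F^m$. The level set of $H$ contains an arc $\ell$ centered at $z$, of length depending only on $L$, such that for $w\in\ell$ and $k\le m$,*
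$$|w_k-z_k|\le C\lambda^{0.9k}|w-z|,\qquad \|DF^k(w)-DF^k(z)\|\le C\|DF^k(z)\|\,|w-z|.$$
*Along $\ell$, unit tangent vectors satisfy $|e_k|\le C\lambda^{0.9k}$, and $\|dH\|$ varies by a factor less than 2. If a unit vector $v$ at $z$ has $|v_k|\ge L^{-1}\lambda^{3\sigma k}$ for all $k\le m$, then $\measuredangle(v,\ell)\ge1/C$ and $|v_k|\ge\|DF^k(z)\|/C$.*

We call $\ell$ a *leaf of order $m$*.

*Proof.* Let $A_k=DF^k(z)$. The most contracted directions of $A_k$ and $A_{k+1}$ make an angle $O(\operatorname{Jac}F^k/\|A_k\|^2)$, which is exponentially small. So the unit vector $u$ most expanded by $A_m$ has $|u_k|\ge\|A_k\|/C$ for all $k\le m$. For this vector, $\Theta_i\le C\lambda^{-7\sigma i}$.

The smaller singular value of $A_m$ is $O(\lambda^{0.9m})$, so adaptedness gives $\|dH(z)\|\ge\|A_m\|/C$. For a unit vector $e\in\ker dH(z)$, (3.3) then gives
$$|e_k|=\operatorname{Jac}F^k\cdot\frac{\|\zeta\, DF^{m-k}(z_k)\|}{\|dH(z)\|}\le C\lambda^{0.9k}.$$
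These bounds persist at any $w$ where each $DF^k(w)$ is relatively close to $A_k$. While this holds along the level set, $\Sigma$ is at most $C$ times the arclength. Lemma 3.3 then shows that it continues to hold for a definite length. The last claim follows from (3.3) applied to $v$, for which $\Theta_0\le C$. ∎

For a curve with velocity $v$, put $\omega_k=\det(v_k,v_k')$, so that its $k$th image has curvature $\omega_k/|v_k|^3$. The chain rule gives, for $k\in\mathbb Z$,
$$\frac{\omega_{k+1}}{\operatorname{Jac}F^{k+1}}-\frac{\omega_k}{\operatorname{Jac}F^k}=\Gamma_k:=\frac{\det\big(v_{k+1},D^2F(v_k,v_k)\big)}{\operatorname{Jac}F^{k+1}}.\tag{3.4}$$
The $m$th image of a leaf is straight, so its curvature is $-\sum_{0\le k<m}\Gamma_k$, with exponentially decaying terms. If $z$ is regular for all $m$, its leaves therefore have a $C^2$ limit. This leaf *of infinite order* is a local strong stable manifold.

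## 4. The Critical Orbit

By (1.1) and (3.2), both $\|DF^k(c)\|$ and $|DF^k(c)\partial_x|$ are $\lambda^{o(k)}$. Moreover, a point of depth $D$ *follows* $c$ for any bounded multiple of $D$ iterates: the points $p_k,c_k$, and the derivatives $DF^k(p),DF^k(c)$, differ by at most $\lambda^{D-o(D)}$.

### 4.1. Slow recurrence

**Lemma 4.1.**

(a) *For a unit vector $v$ at $p\in\Lambda$ and $i,j\ge0$, we have $\|DF^{i+j}(p_{-j})\|\le\lambda^{o(i+j)}\big(|v_i|+\lambda^j|v_{-j}|\big)$.*

(b) *If $p\in\Lambda$, $D(p)\ge4j$ and $j$ is large, then $\|DF^{2j}(p_{-j})\|\le\lambda^{j/2}$.*

(c) *$D(c_k)=o(|k|)$. Given $M$, if $E$ is large and $p,p_t$ both have depth at least $E$, with $t>0$, then $t\ge ME$.*

*Proof.* (a) The image under $DF^j$ of a unit vector at $p_{-j}$ has components at most $\lambda^{o(j)}$ along $v$ and at most $\operatorname{Jac}F^j\cdot|v_{-j}|$ across $v$. Now apply $DF^i$.

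(b) For $p=c$, part (a) gives the bound $\lambda^{j-o(j)}$. In general $|p_{-j}-c_{-j}|\le\lambda^{3j-o(j)}$, and (3.2) applies.

(c) If $k>0$ and $D(c_k)\ge4j$ with $j\le k$ large, then (b) gives $\lambda^{o(k)}=\|DF^{k+j}(c)\|\le\lambda^{j/2-o(k)}$. So $j=o(k)$. If $p$ and $p_t$ have depth at least $E$ and $t\le ME$, then $D(c_t)\ge E/2$, which is impossible for large $E$. Taking $p=c_{-k}$ and $t=k$ handles negative times. ∎

The *shadow* of a time $t$ on the orbit of $p$ is the interval $[t-2D(p_t)/\epsilon,\,t]$. Given $E$, choose the parameter in Definition 1.1 ii) to be small. Then a point in the $i$th disk has $D(p_i)\ge E+\epsilon i/2$, so time $0$ is in the shadow of time $i$.

**Lemma 4.2** (Shadows are sparse). *Given $\kappa>0$, there are $E$ and $M$ with the following property. Let $p\in\Lambda$, and let $T$ be a set of times in an interval of length $n$ with $E\le D(p_t)\le n/M$ for $t\in T$. Then the shadows of $T$ cover at most $\kappa n$ integers.*

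*Proof.* Let $t_1=\min T$ have depth $E_1$. Form the block $[t_1,t_1+ME_1]$, and repeat with the first element of $T$ beyond it. The blocks have total length at most $2n$, so it suffices to bound the shadows from one block by $\kappa ME_1/2$.

Since $p_{t_1}$ follows $c$, we have $\|DF^{2ME_1}(p_{t_1})\|=\lambda^{o(E_1)}$, and the other elements of the block have depth $o(E_1)$. Among the intervals of radius $2D(p_t)/\epsilon$ about these other elements, choose disjoint ones whose triples cover all of them. Let $\Delta$ be the sum of the corresponding depths.

Use Lemma 4.1(b) at the chosen times, and (3.2) with a small exponent $\kappa'$ in between. For large $E$ this gives
$$\|DF^{2ME_1}(p_{t_1})\|\le C\lambda^{\Delta/10-2\kappa'ME_1}.$$
Hence $\Delta\le21\kappa'ME_1$. The shadows cover at most $1+(2E_1+12\Delta)/\epsilon$ integers. Take $M$ large and $\kappa'$ small. ∎

### 4.2. Consequences of unicriticality

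**Proposition 4.3** (Pinching). *If $p\in\Lambda\setminus\{c\}$ has large depth $D$, then $|p_{-j}-c_{-j}|\le\lambda^{\epsilon j}$ for some $j\in[20KD,40KD]$.*

*Proof.* By Lemma 4.1(c), all nonzero times in $[-40KD,D]$ have depth $o(D)$. By Lemma 4.2 we can choose $j$ in the stated range with $-j$ outside the shadows of those that have depth at least $E$.

Put $N=j+D/4$. Lemma 4.1(b) gives $\|DF^N(p_{-j})\|\le\lambda^{D/9}$. A direction satisfying (1.2) would give $\|DF^N(p_{-j})\|\ge C^{-1}\lambda^{2\delta N}$, which is larger. So $p_{-j}$ lies in one of the disks of Definition 1.1, and only the $j$th is possible. ∎

**Proposition 4.4** (Uniqueness). *There is $m_1$ such that, if a unit vector $v$ at $p\in\Lambda$ has $|v_k|\le\lambda^{\tau k}$ for all $k\in\mathbb Z$, then $p=c_i$ with $|i|\le m_1$.*

*Proof.* We first claim that
$$\|DF^n(q)\|=\lambda^{o(n)}\quad\text{whenever }q\in\Lambda\text{ and }\max_{0\le t\le3n}D(q_t)=o(n).$$

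Fix $\kappa>0$. By Lemma 4.2, for all but $\kappa n$ times $i\in[0,n]$, the point $q_i$ has a direction $E_i$ satisfying (1.2) up to time $3n$, with $L=L(\kappa)$. Let $i_0$ be the first such time, and let $e_i$ be the image of $E_{i_0}$ at $q_i$. The map $DF^{3n-i}(q_i)$ has norm at least $\lambda^{0.1n}$, and contracts both $e_i$ and $E_i$ by $\lambda^{1.9n}$ or more. So these two directions are exponentially close.

Any limit of the empirical measures of $(q_i,e_i)$, $i_0\le i\le n$, projects to $\mu$. It gives mass at least $1-2\kappa$ to exponentially contracted directions, that is, to the Oseledets stable bundle. Hence $DF^{n-i_0}$ contracts $E_{i_0}$ by $\lambda^{(1-C\kappa)n}$, with $C$ independent of $\kappa$. The Jacobian bound gives $\|DF^n(q)\|\ge\lambda^{C\kappa n}$, and the claim follows.

Now put $n=j+j/\tau$. Lemma 4.1(a) gives $\|DF^n(p_{-j})\|\le\lambda^{j/2}$. By the claim, there is $\kappa>0$ such that for every large $j$ some time $t_j=O(j)$ has depth at least $\kappa j$. By Lemma 4.1(c), $t_j$ is eventually constant. So $p=c_i$ for some $i$, and $v$ is tangent to the image of $E^*$.

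Finally, $\lambda^{-\tau k}\|DF^k|_{E^*}\|$ tends to $0$ as $|k|\to\infty$ and is maximal at $k=i$. This bounds $|i|$. ∎

**Proposition 4.5** (Recurrence). *The backward orbit of $c$ accumulates at $c$.*

*Proof.* Otherwise $\operatorname{supp}\mu$, which lies in the $\alpha$-limit set of $c$, misses $c$. Then (1.2) holds on $\operatorname{supp}\mu$ for all $N$ with one constant $L$, and [BG] gives a dominated splitting. Extend $F$ from a neighborhood of $\Lambda$ to the sphere and apply [PS]. A hyperbolic part contradicts the zero exponent. A periodic curve would lie in a single piece of every level, which is absurd. ∎

### 4.3. The fold

Write $W^{ss}$ near $c$ as $x=w(y)$, and put $X=x-w(y)$. Let $\varkappa_s$ and $\varkappa_c$ be the values of $d^2x/dy^2$ at $c$ on $W^{ss}$ and $W^c$. Reflecting $x$ if necessary, $Q:=\varkappa_c-\varkappa_s>0$.

**Lemma 4.6.** *Consider a point $z\to c$ on a curve of one of two kinds, with fixed constants $L$ and $C$:*

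(a) *a leaf of order $m\to\infty$;*

(b) *the $F^t$-image of a straight segment, $t\to\infty$, whose unit tangent $u$ at $z$ has $|u_{-i}|\le C\lambda^{-\tau i}$ for $i\le t$.*

*Then the tangent tends to $E^*$, and $d^2x/dy^2$ tends to $\varkappa_s$ in case (a) and to $\varkappa_c$ in case (b).*

*Proof.* By (3.2), $E^*$ is the only direction at $c$ that satisfies the limiting bounds. By (3.4), the curvatures are $-\sum_{0\le k<m}\Gamma_k$ and $\sum_{-t\le k<0}\Gamma_k$. The terms decay uniformly exponentially. They converge to those of the two series at $c$, which give the curvatures of $W^{ss}$ and $W^c$. ∎

Call $p\ne c$ *pinched* if $|p_{-j}-c_{-j}|\le\lambda^{\epsilon j/2}$ for some $j\ge10D(p)$. For large depth, (3.2) forces $j\le4D(p)/\epsilon$.

**Lemma 4.7** (Fold). *Let $z$ be pinched, with $D=D(z)\to\infty$ and $d=d(z)$.*

(a) *$|y(z)|=(1+o(1))d$ and $X(z)=(Q/2+o(1))d^2$.*

(b) *Suppose also that $z$ lies on a unit speed curve $\gamma$ as in Lemma 4.6(b), with $t\ge D/\sigma$. Then $\gamma$ makes an angle $(Q+o(1))d$ with any leaf through $z$ of order at least $10D$. Moreover,*
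$$d^{1+o(1)}\le|u_j|\le C\big(\lambda^{0.9j}+d\lambda^{-\tau j/4}\big)\qquad\text{for }j\le2D/\tau,$$
$$\big|(\log|u_j|)'\big|=(1+o(1))/d\qquad\text{for }D/(2\tau)\le j\le2D/\tau.$$

*Proof.* Take $j$ from the definition of pinching. Use orthonormal coordinates $(a,b)$ at $c_{-j}$, with the $a$-axis along $DF^{-j}E^*$. On the ball of radius $\lambda^{\epsilon j/4}$, the derivatives $DF^i$, $i\le j$, vary by at most $\lambda^{\epsilon j/5}$. So $H=y\circ F^j$ has $|\partial_aH|=\lambda^{o(j)}$, and $(H,b)$ are coordinates on a rectangle containing $c_{-j}$ and $z_{-j}$.

In these coordinates $F^j=(g(H,b),H)$. The derivative $\partial_bg=\pm\operatorname{Jac}F^j/\partial_aH$ has $C^1$-norm at most $\lambda^{0.9j}\le d^9$. The function $g(\cdot,0)$ vanishes to first order at $0$, and has second derivative $\varkappa_c+o(1)$ by Lemma 4.6(b). This gives (a). Since $|u_{-j}|\le C\lambda^{-\tau j}$, it also shows that $\gamma$ has slope $dx/dy=\varkappa_cy+o(d)$ at $z$.

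Now let $10D\le j\le2D/\tau$. Since $z$ follows $c$, it is regular up to time $j$. For an adapted $\zeta$, the function $G=\zeta\circ F^j$ has $\|dG\|=\lambda^{o(D)}$ and $\|D^2G\|\le\lambda^{o(D)}$ on $B(c,2d)$. So the slope of its level curves is $\lambda^{o(D)}$-Lipschitz.

On $W^{ss}$ this slope is $w'(y)+O(\lambda^{0.8j})$. Since $X(z)=O(d^2)$, it is $\varkappa_sy+o(d)$ at $z$. Leaves of higher order have the same slope up to $O(\lambda^{0.8j})$. This gives the angle.

Thus $u=e+\theta\,\partial_x$, where $e$ is tangent to the leaf and $|\theta|=(Q+o(1))d$. Taking $j=2D/\tau$ gives the upper bounds on the iterates of $u$, and the lower bound at time $j$. The lower bound at earlier times follows from (3.2).

For the last formula, take $\zeta=\langle u_j/|u_j|,\cdot\rangle$ frozen at $z$. Then $(\log|u_j|)'=(G\circ\gamma)''/(G\circ\gamma)'$. We have $D^2G(u,u)=D^2G(e,e)+O(d\lambda^{o(D)})$, and $G$ is constant on the leaf. So Lemma 4.6 gives $|(G\circ\gamma)''|=(Q+o(1))\|dG\|$, while $|(G\circ\gamma)'|=(Q+o(1))\,d\,\|dG\|$. ∎

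**Lemma 4.8.** *Let $\rho_0$ be small. If a leaf of order $m$ in $\{|y|\le2\rho_0\}$ contains a point with $X=x_0$, where $x_0\ge\lambda^{m/4}$ is small, then $x_0/2\le X\le2x_0$ on the leaf.*

*Proof.* Choose $j\le m$ with $\lambda^j\asymp x_0^4$. Let $G$ be an affine function of $\zeta\circ F^j$, with $\zeta$ adapted at $c$, normalized by $G(c)=0$ and $\partial_xG(c)=1$. By Lemma 3.4, $G=O(\lambda^{0.8j})$ and $\partial_xG=1+O(\rho_0)$ on $W^{ss}$. Also $\|D^2G\|\le\lambda^{-\sigma j}$. Hence $G=(1+O(\rho_0))X+O(x_0^{3/2})$ wherever $|X|\le3x_0$. On the leaf, $G$ varies by $O(\lambda^{0.8j})$. ∎

## 5. Regularity of Tame Orbits

From now on, for $z$ near $c$, we take $v=\partial_x$ at $z$, and write $D_t=D(z_t)$ and $d_t=d(z_t)$. Put
$$\bar v_k=\max_{i\le k}\lambda^{\tau(k-i)}|v_i|.$$
A time $k$ is a *record* if $\bar v_k=|v_k|$. If $l$ is a record and $l^+$ is the next one, we call $[l,l^+]$ a *gap*. A time within $m_1$ of a record has $\bar v_k\le C_1|v_k|$, where $C_1$ depends only on $m_1$ and $F$.

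Fix $D_0$ so large that three conditions hold. Proposition 4.3 applies from depth $D_0-2$. The errors $o(1)$ in Lemma 4.7, for the constant $C_1$, are below $1/100$ from depth $D_0$. Finally, for $t>0$,
$$\min\big(D(p),D(p_t)\big)\le\tau^2t\quad\text{whenever this minimum is at least }D_0-1.\tag{5.1}$$

An orbit $z_0,\dots,z_s$ is *tame* if $D(z_0)$ exceeds a threshold $D_*$, and each time $0<t<s$ with $D_t\ge D_0$ has $z_t$ pinched and $D_t\le\sigma t$.

**Proposition 5.1.** *There are $D_*$ and $m_2$ such that each record $l<s$ of a tame orbit satisfies one of the following.*

* **Short gap:** $\min(l^+,s)-l\le m_2$.
* **Long gap:** *there is a time $t<s$, called its* fold, *with $|t-l|\le m_1$ and $D_t\ge D_0$, such that*
$$D_t/(2\tau)\le l^+-t\le2D_t/\tau,\qquad \bar v_k\le d_t^{-2}|v_k|\quad\text{for }l\le k\le l^+.$$

*Proof.* By Proposition 4.4 and compactness, there is $m_0$ with the following property. If $p$ is close enough to $\Lambda$ and a unit vector $u$ at $p$ has $|u_k|\le\lambda^{\tau k}$ for $|k|\le m_0$, then $D(p_i)\ge D_0$ for some $|i|\le m_1$. We take $m_0$ much larger than $m_1$, and $D_*$ so large that the whole orbit is close enough to $\Lambda$.

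Since $|DF^k(c)\partial_x|=\lambda^{o(k)}$, for large $D_*$ there is a record in a fixed interval $[m_0,m_2]$. So gaps starting before $m_0$ are short.

Let $l\ge m_0$ and $\min(l^+,s)-l>m_2$. The property above, applied to $v_l/|v_l|$, provides $t$. Lemma 4.7(b) applies at $z_t$. Its lower bound at $j=2D_t/\tau$ exceeds $C_1\lambda^{\tau j}$, so a record occurs by time $t+j$. Its upper bound is below $\lambda^{\tau j}$ for $m_0-m_1\le j\le D_t/(2\tau)$, so none occurs earlier. The bound on $\bar v_k$ follows from the lower bound. ∎

Call $k\le s$ *clear* if it is a record or lies in a short gap. At a clear time,
$$|v_{k-j}|\le C\lambda^{-\tau j}|v_k|\quad\text{for }j\le k.\tag{5.2}$$

**Corollary 5.2.** *A tame orbit has $|v_k|\ge L_0^{-1}\lambda^{3\sigma k}$ for $k\le s$, with a uniform $L_0$. If $D_s$ is large and $D_s\ge D_t/10$ for all $0<t<s$, then $s$ is clear and $v_s$ is nearly vertical. In that case $z$ has a leaf for $H=y\circ F^s$.*

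*Proof.* The first claim follows from $\bar v_k\ge\lambda^{\tau k}$, Proposition 5.1 and $D_t\le\sigma t$. If $s$ lay in the gap of a fold $t$, then $s-t\le2D_t/\tau$, contradicting (5.1). Now use Lemmas 4.6(b) and 3.4. ∎

We will verify tameness with room to spare. Call the orbit *strongly tame* if each time $0<t<s$ with $D_t\ge D_0-1$ satisfies
$$D_t\le\sigma t/2,\qquad |z_{t-j}-c_{-j}|\le2\lambda^{\epsilon j}\ \text{ for some }j\ge20D_t.$$
Here necessarily $j\le t/2$. Let $E$ be a large upper bound for these depths. Then the definitions and (5.1) show:
$$\text{if }D(w)\ge D_*\text{ and }|w_t-z_t|\le\lambda^{t/2}+\lambda^{10E}\text{ for }t\le s,\text{ then }w_0,\dots,w_s\text{ is tame.}\tag{5.3}$$

## 6. Distortion of First Entries

The point of the next estimate is that its exponents do not depend on $F$.

**Proposition 6.1.** *Let $d$ be small, and let $J$ be a horizontal segment whose orbits are tame up to time $s$. Suppose that $J_s\subset B(c,d^{1/2})$, and that for $0<l<s$ the arc $J_l$ is at distance at least $d$ from $c$ and at least $d^{300}$ from $J_s$. Then for $z\in J$, $k\le s$ and $|w-z|\le d^{100}|J|$,*
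$$d^{100}\le|v_k|\frac{|J|}{|J_k|}\le d^{-100},\qquad \|DF^k(w)-DF^k(z)\|\le d\,|v_k|,\qquad |w_k-z_k|\le d^{30}.$$

*Proof.* Put $D=\log_\lambda d$. By Corollary 5.2, $s$ is clear. So $y(z_s)$ is monotone along $J$, and $|J_s|\le4d^{1/2}$. Primes denote derivatives along $J$.

**Step 1: weights.** Give each record $l<s$ the weight $a_l=C_0|v_l|$, increased by $2|v_t|/d_t$ if its gap is long with fold $t$. Let $A=\sum a_l$.

By (3.4), the curvature of $J_l$ is bounded at records. So a bounded number of steps from $l$ contributes $O(|v_l|)$ to $(\log|v_k|)'$. By Lemma 4.7(b), the steps from $t$ to $l^+$ contribute at most $2|v_t|/d_t$. For suitable $C_0$, therefore, $|(\log|v_k|)'|\le A$ at every record $k\le s$. Since the maximum defining $\bar v_k$ is attained at a record,
$$|(\log\bar v_k)'|\le A\ \text{ almost everywhere, for every }k\le s.\tag{6.1}$$

**Step 2: free records.** Fix a large $D_2$. Say that the fold $t$ of a record $l'$ *screens* a record $l<l'$ if $D_t\ge D_2$ and $t-l\le D_t/\sigma$. In that case $|v_l|\le Cd_t^{-\sigma}|v_t|$. By (5.1), the fold of $l$, if there is one, has depth at most $\sigma D_t$. So the records screened by $t$ have total weight at most
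$$CD_t\,d_t^{-2\sigma}|v_t|\le a_{l'}/2.$$
Thus the unscreened, or *free*, records carry at least half of $A$.

Let $l$ be free. At times $k\le s$ beyond its own gap, Proposition 5.1 gives $|v_k|\ge C^{-1}\lambda^{3\sigma(k-l)}|v_l|$. Fix another large threshold $D_3$ and distinguish two cases.

* If $l$ has a fold $t$ deeper than $D_3$, call it *deep* and put $i=t$. During the gap $z_t$ follows $c$. So $z_i$ is $(L,s-i)$-regular, with $L$ independent of $D_3$.
* Otherwise put $i=l$. The lower bound on $|v_k|$ holds within the gap too, with a constant depending on $D_3$.

In both cases $z_i$ has a leaf for $H=y\circ F^{s-i}$. Let $\theta$ be the angle between this leaf and $v_i$.

**Step 3: areas.** Consider first the free records with $s-i\ge400D$. The leaves attached to distinct pairs $(z,i)$ are disjoint. For equal $i$, this is because $H(z_i)=y(z_s)$ is monotone. If the leaves of $z_i$ and $\tilde z_{i'}$ met, with $i<i'$, then
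$$|z_{i+s-i'}-\tilde z_s|\le C\lambda^{0.9(s-i')}<d^{300},$$
contrary to the hypothesis.

For leaves of length $2\rho$ and a function $\varphi\ge0$, the co-area formula and Lemma 3.4 give
$$\iint_{\text{union of leaves}}\varphi\ \ge\ \rho\int_J\sum_i|v_i|\sin\theta\,\inf_{\text{leaf}}\varphi.$$

For records that are not deep, $\theta\ge1/C$ and $a_l\le C|v_l|$. Taking $\varphi=1$ bounds their total contribution to $\int_JA$ by a constant.

For deep records take $\rho=\rho_0$ and $\varphi=1/X$. By Lemmas 4.7 and 4.8, $\sin\theta\cdot\inf\varphi\ge0.9/d_t$, and the leaves lie in $\{|y|\le2\rho_0,\ Qd^2/5\le X\le1\}$. Hence
$$0.9\,\rho_0\int_J\sum\frac{|v_t|}{d_t}\le4\rho_0\big(2\log(1/d)+C\big).$$
For these records, $a_l\le3|v_t|/d_t$.

The remaining free records have $s-i<400D$. By (5.1) and (5.2), their total weight is at most $d^{-1/4}|v_s|$, whose integral is at most 1. Altogether,
$$\int_JA\le60\log(1/d).$$

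**Step 4: conclusion.** By (6.1), each $\bar v_k$ varies on $J$ by a factor at most $d^{-60}$. Also $|v_k|\le\bar v_k\le d^{-2}|v_k|$. This gives the first claim.

Since $\sum_{k\le s}\bar v_k\le CA$, we also get $\sum_k\bar v_k\le d^{-61}/|J|$ at every point of $J$. Moreover $\Theta_0\le C$ and $\Theta_i\le Cd^{-4}$. Apply Lemma 3.3 along the segment from $z$ to $w$. By induction on $k$, we get $|w_k-z_k|\le C\bar v_k|w-z|$ and $\Sigma\le Cd^{35}$. The other two claims follow. ∎

## 7. Pullbacks Along the Critical Orbit

A *wall* is a leaf $\ell$, with constant $L_0$, through a pinched point $q$ of large depth $D$, of order at least $10D$. Put $d=d(q)$. The *box* $S=S(\ell)$ is the part of $\{|y|\le\rho_0,\ X\ge-\rho_0\}$ lying on or to the left of $\ell$.

By Lemmas 4.7(a) and 4.8, pinched points in $S$ are within $2d$ of $c$, and pinched points outside $\operatorname{int}S$ are at least $d/2$ from $c$. By Proposition 4.3, the other three sides of $S$ stay a definite distance from $\Lambda$.

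**Proposition 7.1.** *Let $\rho$ be small and $d\le\rho/10$. Suppose that $\ell$ has order at least $N$, that $c_{-N}\in S$, and that*
$$c_{-i},\ q_i\notin\operatorname{int}S\quad\text{for }0<i<N.$$
*Then there is a horizontal segment $J^+\ni c_{-N}$ in $B(c,2\rho)$ whose leaves for $H=y\circ F^N$, cut at $|y|\le2\rho$, fill a strip $\mathcal P$ with the following properties.*

(a) *Orbits from $\mathcal P$ are tame up to time $N$, and $N$ is clear. On $F^N(\mathcal P)$ we have $|y|\le4d$ and $x=O(d^2)$.*

(b) *Each vertical side of $\mathcal P$ either lies in $\{|x|\ge\rho/2\}$, or is mapped by $F^N$ to the right of $\ell$, at distance at least $d^{300}$ from it.*

Note that $D=o(N)$ by Lemma 4.1(c), and that the orbits in question tend to $\Lambda$ as $\rho\to0$.

*Proof.* Let $T$ be the set of points of $S\cap\overline B(c,10d)$ at distance at least $d^{300}$ from $\ell$. Let $J$ be the maximal horizontal segment through $c_{-N}$ in $\overline B(c,\rho)$ with $J_N\subset T$.

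**Step 1: $J_l\cap S=\varnothing$ for $0<l<N$.** The arc $J_l$ contains $c_{l-N}$ and avoids the other three sides of $S$. So if it meets $S$, some point $z_l$ lies on $\ell$. Put $i=N-l$. Then
$$d^{300}\le|z_N-q_i|\le C\lambda^{0.9i}|z_l-q|,$$
so $i\le400D$ and $|q_i-c_i|\le d^{1/2}$. Thus
$$d(c_i)\le2d^{1/2}+C\lambda^{0.9i}|z_l-q|.$$
Since $\Lambda$ meets the local manifold $W^{ss}$ only at $c$, the distance $|z_l-q|$ tends to $0$ with $\rho$. This contradicts $d(c_i)\ge C^{-1}\lambda^{i/1000}$.

**Step 2: short iterates are tame.** Fix a large $D_1$, and then take $\rho$ small. For a subsegment $J^*\ni c_{-N}$ of $J$, let $D_t^-$ and $D_t^+$ be the least and greatest depths on $J_t^*$. Suppose that
$$D_t^+\le K\max(D_t^-,D_1)\quad\text{for }0<t<N.\tag{7.1}$$
We claim that the orbits from $J^*$ are strongly tame up to time $N$, and that for $0<t<N$,
$$|J^*_{t-j}|\le\lambda^{D_t^-/2-\tau j}\quad\text{whenever }D_t^-\ge D_1\text{ and }0\le j\le t.\tag{7.2}$$

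We have $D(c_{t-N})\le2D(c_{-N})$, and every point of $J$ has depth above $KD_1$. So (5.1) and (7.1) give $D(z_t)\le2K\tau^2t\le\sigma t/2$ whenever $D(z_t)\ge D_0-1$. We prove (7.2) and the pinching condition by induction on $t$.

Let $D_t^-\ge D_1$. If $t$ is clear for every point, then $J_t^*$ is nearly vertical. So $|J_t^*|\le4\lambda^{D_t^-}$, and (5.2) gives (7.2).

Otherwise some orbit has a fold $t'$ with $t'<t\le t'+2D_{t'}/\tau$. By (5.1) its depth at time $t$ is at most $2\tau D_{t'}$. Then (7.1) gives $D^-_{t'}\ge4D_t^-$ and $t-t'=O(D^-_{t'})$. Now (7.2) at $t'$ gives (7.2) at $t$: directly for times up to $t'$, and by (3.2) for times after $t'$.

For points of depth at most $KD_1$, the pinching condition follows from Proposition 4.3 by continuity, since $\rho$ is small. For deeper points, $D_t^->D_1$ and $D_t^+\le KD_t^-$. Take $j$ from Proposition 4.3 for the point $c_{t-N}\in J_t^*$. Then $20D_t^+\le j\le40K^2D_t^-$. By (7.2), $|J^*_{t-j}|\le\lambda^{\epsilon j}$. So all of $J^*_{t-j}$ is within $2\lambda^{\epsilon j}$ of $c_{-j}$. This proves the claim.

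**Step 3: equality in (7.1) is impossible.** Suppose it holds at $t=k$. Put $E=\max(D_k^-,D_1)$ and $a=\lambda^E$. Then $J_k^*$ contains an arc $\gamma$ along which the distance to $c$ ranges over $[a^K,a]$. For $z\in\gamma$ and $0<j<N-k$, we have
$$D(z_j)\le\sigma j/2\quad\text{whenever }D(z_j)\ge D_0-1.\tag{7.3}$$
Otherwise (5.1) gives $j\ge E/\tau^2$, then (7.1) gives $D^-_{k+j}\ge\sigma j/(2K)$, and (7.2) gives $|\gamma|<a/2$, which is false.

So the orbits from $\gamma$ are strongly tame up to time $N-k$, and they have leaves for $y\circ F^{N-k}$. By Lemmas 4.7(a) and 4.8, these leaves cover the strip
$$\mathcal M=\{|y|\le\rho_0,\ \ 2Qa^{2K}\le X\le Qa^2/8\},$$
and $\mathcal M$ is disjoint from $S$.

No arc $J_l^*$ with $k<l\le N$ meets $\mathcal M$. This is clear for $l=N$. Otherwise, suppose that $\tilde z_l$ lies on the leaf of $z\in\gamma$, and put $j=N-l$. Then $|z_j-\tilde z_N|\le C\lambda^{0.9j}$, and $j$ is large by (5.1). Since $z_j\notin S$ and $\tilde z_N\in T$, we get $j\le400D$. Therefore
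$$D(z_j)\ge\min(0.8j,D)-C\ge j/500,$$
contradicting (7.3).

Let $s\le N-k$ be the first positive time at which $\gamma_s$ meets $B(c,a^2)$. Such a time exists: $d\le2a^K$, so $\gamma_{N-k}\subset B(c,20a^K)$. If $s<N-k$, then $\gamma_s$ is connected, is pinched near $c$, and avoids $\mathcal M$. In either case $\gamma_s\subset B(c,20a^K)$.

Let $J'=\mathcal M\cap\{y=0\}$. Its orbits converge to those of $\gamma$ along leaves, so by (5.3) they are tame. By (5.1), visits to $B(c,a^2)$ occur only after time $E/\tau^2$. Hence $J'_j$ avoids $B(c,a^3)$ for $0<j<s$, and $J'_s\subset B(c,a^{K-1})$.

Apply Proposition 6.1 with $a^3$ in place of $d$, at the left end $z$ of $J'$. Since $|J'|\ge a^3$, we obtain
$$\|DF^s\|\le Ca^{-300}a^{K-2}a^{-3}=Ca^{95}\quad\text{on }B(z,a^{350}).$$
This ball contains $c$ and $B(c,2a^{K-1})$. So $F^s$ maps it into itself as a contraction, and $c$ converges to a periodic orbit. This contradicts (3.1).

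**Step 4: conclusion.** Inequality (7.1) is strict for $J^*=\{c_{-N}\}$. Growing $J^*$ continuously, we see from Step 3 that it holds for $J$. So the orbits from $J$ are strongly tame, and $N$ is clear.

By Lemma 4.6(b), $J_N$ is a graph through $c$ with $d^2x/dy^2=\varkappa_c+o(1)$. By (5.2) and the Jacobian bound, its slope at $c$ is $O(\lambda^{N/2})$. So it stays in $B(c,3d)$. At each end of $J$, either the distance to $c$ is $\rho$, or the image is at distance $d^{300}$ from $\ell$. In the second case $|J_N|\ge d/2$, and $J_N$ approaches $\ell$ at an angle $\asymp d$.

Proposition 6.1 applies with $d/2$ in place of $d$. Extend $J$ at both ends by $(d/2)^{100}|J|$ to obtain $J^+$. In the second case the image is prolonged by at least $d^{202}$, so it ends more than $d^{204}$ beyond $\ell$.

The orbits from $J^+$, and from its leaves, are tame by (5.3). Corollary 5.2 shows that $N$ is clear for them. Since $F^N$ shrinks each leaf to length at most $\lambda^{0.8N}$, both (a) and (b) follow. ∎

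## 8. Regular Hénon-like Returns

### 8.1. A periodic wall

**Proposition 8.1.** *For large $n$ there is a wall $\ell_*$ of infinite order through a periodic point $\beta$ of period less than $R_n$, such that $\operatorname{int}S(\ell_*)$ contains no point of the orbit of $\beta$ and no $c_{-i}$ with $0<i<R_n$. Moreover, $D(\beta)\to\infty$ as $n\to\infty$.*

*Proof.* Call $j$ *admissible* if $D(c_{-j})$ is large and $D(c_{-i})\le2D(c_{-j})$ for $0<i<j$. By Proposition 4.5 there are admissible times of arbitrarily large depth. By Proposition 4.3 and (5.1), the orbit from $c_{-j}$ to $c$ is tame. So $c_{-j}$ has a wall $\ell_j$ for $y\circ F^j$.

These walls are disjoint. Indeed, suppose $\ell_i$ meets $\ell_j$, with $i<j$. Then $c_{-i}$ and $c_{-j}$ have nearly equal depths, and iterating the common point $i$ times gives
$$0.8\,i\le D(c_{i-j})\le3D(c_{-i}),$$
contrary to (5.1).

Let $\ell_j$ be the leftmost wall with $j<R_n$. No $c_{-i}$ with $0<i<R_n$ lies in $\operatorname{int}S(\ell_j)$, for the first one to do so would be admissible, with a wall further left. So Proposition 7.1 applies with $q=c_{-j}$, $N=j$ and $\rho=10d$.

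Let $p(t)\in\mathcal P$ be the point with $H=y=t$. Its image $F^j(p(t))$ also has height $t$. Consider
$$x\big(F^j(p(t))\big)-x\big(p(t)\big).$$
At $t=0$ this is negative, since $p(0)\in\ell_j$ and its image is within $\lambda^{0.8j}$ of $c$. On the left side of $\mathcal P$ it is positive, by Proposition 7.1. So $F^j$ has a fixed point $\alpha\in\mathcal P$ strictly to the left of $\ell_j$.

By (5.1), all depths on the orbit $\mathcal O$ of $\alpha$ are at most $\tau^2j$. The points $\alpha_t$, $0<t<j$, of depth at least $D_0$ are pinched. So is $\alpha=\alpha_j$ itself. Indeed, put $i=10D(\alpha)$ and let $z\in J^+$ be on the leaf of $\alpha$. Then (5.2) gives
$$|\alpha_{j-i}-c_{-i}|\le|\alpha_{j-i}-z_{j-i}|+|z_{j-i}-c_{-i}|\le\lambda^{j/2}+C\lambda^{-\tau i}d(\alpha)\le\lambda^{\epsilon i/2}.$$

Every point of $\mathcal O$ with at least half the maximal depth therefore has a tame forward orbit, by (5.1). It thus has a wall of infinite order. These walls are disjoint, and we let $\ell_*\ni\beta$ be the leftmost. Then $\operatorname{int}S(\ell_*)$ misses $\mathcal O$, since a point of $\mathcal O$ there would have a wall further left.

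Finally, $\ell_*$ does not meet $\ell_j$, since otherwise $\beta_j$ would have depth at least $0.8j$. Considering $\alpha$, we see that $\ell_*$ lies to the left of $\ell_j$. ∎

By (3.1), $\mathcal A^n$ misses $\ell_*$. For large $n$ it also misses the other sides of the box. Being connected and containing $c$, it satisfies
$$\mathcal A^n\subset\operatorname{int}S(\ell_*).$$
The walls tend to $W^{ss}$, and $c$ is the only point of $\Lambda$ in the limiting box. So $\operatorname{diam}\mathcal A^n\to0$.

### 8.2. The Hénon form

Put $N=R_n$. Since $c_{-N}\in\mathcal A^n$, Proposition 7.1 applies to $\ell_*$ with $\rho=10\max(d(\beta),\operatorname{diam}\mathcal A^n)$. Let $\mathcal P=\mathcal P^n$ be the resulting strip, and let $H=H_n=y\circ F^N$. On $\mathcal P$,
$$|v_k|\ge L_0^{-1}\lambda^{3\sigma k}\quad(k\le N),\qquad \lambda^{4\sigma N}\le|\partial_xH|\le\lambda^{-\sigma N}.\tag{8.1}$$
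So $\Phi=\Phi^n:=(H,y)$ maps $\mathcal P$ diffeomorphically onto a rectangle. By (3.2), $\|\Phi^{\pm1}\|_{C^r}\le\lambda^{-O(\sigma)N}$. The implied constants here and below depend only on $r$.

The disk $\mathcal A^n$ contains $c_{-N}$, and $F^N$ maps it into $S(\ell_*)$. By Proposition 7.1(b) it lies in $\mathcal P$, and $H(\mathcal A^n)$ stays $\lambda^{N/10}$ away from the ends of $H(\mathcal P)$.

Let $\hat I$ be the $\lambda^{N/3}$-neighborhood of the interval $H(\mathcal A^n)$. Each point of $\mathcal P$ with $H\in\hat I$ is within horizontal distance $\lambda^{0.32N}$ of a leaf meeting $\mathcal A^n$. So $F^N$ maps it into $\mathcal P$. On $\hat I\times[-2\rho,2\rho]$ we therefore have, by the definition of $\Phi$,
$$\Phi\circ F^N\circ\Phi^{-1}(t,y)=(f(t,y),t).$$
The Jacobian of this map is $-\partial_yf$. Hence
$$-\partial_yf=\Big(\operatorname{Jac}F^N\cdot\frac{\partial_xH\circ F^N}{\partial_xH}\Big)\circ\Phi^{-1},\qquad \|\partial_yf\|_{C^{r-1}}\le\lambda^{(1-O(\sigma))N}.\tag{8.2}$$

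**Lemma 8.2.** *The slope $\xi_n=-\partial_yH_n/\partial_xH_n$ of the leaves is uniformly bounded in $C^{r-1}$ on $\mathcal P^n$. On $\mathcal P^n\cap\mathcal P^{n-1}$, we have $\|\xi_n-\xi_{n-1}\|_{C^{r-1}}\le\lambda^{(1-O(\sigma))R_{n-1}}$.*

*Proof.* Fix a point $z$. Choose $\zeta_k\in\{dx,dy\}$ with $|\zeta_k(v_k)|\ge|v_k|/2$ at $z$, taking $\zeta_0=dx$ and $\zeta_N=dy$. For the second claim take also $\zeta_{R_{n-1}}=dy$. Near $z$, the slopes of the level curves of $\zeta_k\circ F^k$ and of $\zeta_{k+1}\circ F^{k+1}$ differ by
$$\pm\frac{\operatorname{Jac}F^k\cdot\det\big(\zeta_k,\ \zeta_{k+1}DF\circ F^k\big)}{\zeta_k(v_k)\,\zeta_{k+1}(v_{k+1})}.$$
By (3.2) and (8.1), the derivatives of this expression at $z$, up to order $r-1$, are at most $C\lambda^{(1-O(\sigma))k}$. Sum over $k$. ∎

**Lemma 8.3.** *Each $f(\cdot,y)$ has a unique critical point in $\hat I$. It is non-degenerate and within $\lambda^{0.7N}$ of $0$. Also $|\partial_tf|\le\lambda^{-\sigma N}$.*

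*Proof.* The $F^N$-image of a horizontal segment is a graph $x=\varphi(t)$ over the height $t$, and $f(t,y)=H(\varphi(t),t)$. So $\partial_tf=\partial_xH\cdot g$, where $g=\varphi'-\xi_n(\varphi(t),t)=o(1)$. By Lemmas 4.6 and 8.2,
$$g'=\varphi''-(\partial_y\xi_n+\xi_n\,\partial_x\xi_n)-g\,\partial_x\xi_n=Q+o(1).$$

At $c_{-N}$ we have $t=0$, and $\partial_tf\cdot\partial_xH=\partial_x(y\circ F^{2N})$. This is at most $\lambda^{0.9N}$ in size, by Lemma 4.1(a). By (8.1) and (8.2), $|g(0)|\le\lambda^{0.8N}$ for every $y$. The claims follow. ∎

### 8.3. Proof of the Main Theorem

To fix ideas, assume $\partial_xH>0$, so that $f(\cdot,y)$ has a minimum. The other case is symmetric.

Put $t_k=y(c_{kN})$. Then $t_0=0$, $H(c_{kN})=t_{k+1}$ and $t_{k+1}=f(t_k,t_{k-1})$. By pinching and Lemma 4.1(c), $|t_1|$ and $|t_2|$ are $\lambda^{o(N)}$. By (8.2) and Lemma 8.3, $f\ge t_1-\lambda^{0.6N}$.

The periodic wall of level $n+1$ separates $\mathcal A^{n+1}$ from $c_{-N}$, where $H=0$. So it meets $\mathcal A^n$. Since $H$ varies on it by at most $\lambda^{0.8N}$, it crosses $\mathcal P$ from bottom to top. Also $\mathcal A^{n+1}\subset F^N(\mathcal A^n)$. Hence
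$$t_1-\lambda^{0.6N}\le H\le\lambda^{0.7N}\quad\text{on }\mathcal A^{n+1}.\tag{8.3}$$
In particular, $t_1<0$ and $t_{r_n+1}\le\lambda^{0.7N}$.

Moreover $t_2>0$. Otherwise, since $f$ decreases to the left of its critical point, induction would confine all $t_k$ with $k\ge1$ to $[t_1-\lambda^{0.6N},\,t_2+\lambda^{N/2}]$. This contradicts $c_{R_m}\to c$.

**Exceptional levels.** Here (3.2) gives $|t_k-t_2|\le\lambda^{N/30}$ for $2\le k\le B$, for any fixed $B$ and all large $n$. Since $t_{r_n+1}\le\lambda^{0.7N}$, it follows that $r_n\to\infty$ along these levels. We set $I^n=\hat I$.

**Other levels.** Here $|t_3-t_2|\ge\lambda^{N/10}$. Otherwise $\Phi(c_{2N})=(t_3,t_2)$ and $\Phi(c_{3N})=(t_4,t_3)$ would be close enough to make $n$ exceptional. If $t_3>t_2$, monotonicity would give $t_k\ge t_2$ for all $k\ge2$, which is false. So
$$t_3\le t_2-\lambda^{N/10}.$$
We set $I^n=(t_1-\lambda^{N/2},\ t_2+\lambda^{N/3})\subset\hat I$. Checking the critical point and the two endpoints gives
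$$f\big(\overline{I^n}\times[-2\rho,2\rho]\big)\subset[t_1-\lambda^{0.6N},\ t_2+\lambda^{0.4N}]\Subset I^n.\tag{8.4}$$

In both cases, let $\tilde I^n\Supset I^n$ lie within $\lambda^{N/3}$ of $I^n$, and define
$$\mathcal V^n=\Phi^{-1}(I^n\times\tilde I^n),\qquad h_n=H(\cdot,0),\qquad \Psi^n=(h_n^{-1}\circ H,\ y).$$

**Proof of iii).** This is (8.2) together with Lemma 8.3, for small $\sigma$. Normalization conjugates by the same expanding affine map in each coordinate, which does not increase $\|\partial_yf\|_{C^{r-1}}$.

**Proof of i).** At an exceptional level, $F^N(\mathcal A^n)\subset\mathcal V^n$, because both $H$ and $y$ map this set into $H(\mathcal A^n)$. At the other levels, (8.3) and (8.4) give $F^{kN}(\mathcal A^{n+1})\subset\mathcal V^n$ for all $k\ge1$. In both cases $\Lambda\cap\mathcal D^n\Subset\mathcal V^n$.

The same inclusions show that $H(\mathcal A^{n+1})$ and $H_{n+1}(\mathcal A^{n+1})=y(F^{R_{n+1}}\mathcal A^{n+1})$ lie in $I^n$, at distance at least $\lambda^{N/2}/2$ from its ends.

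Any point of $\overline{\mathcal V^{n+1}}$ is joined to $\mathcal A^{n+1}$ by a leaf of order $R_{n+1}$ and a horizontal segment of length at most $\lambda^{0.32R_{n+1}}\le\lambda^{0.64N}$. Along this path, $H$ changes by at most $\lambda^{0.6N}$. The height of the point is within $\lambda^{0.6N}$ of $H_{n+1}(\mathcal A^{n+1})$. So $\mathcal V^{n+1}\Subset\mathcal V^n$.

**Proof of iv).** The exceptional case has been proved. At the other levels, (8.4) gives $F^N(\mathcal V^n)\Subset\mathcal V^n$.

Suppose that $w\in\overline{\mathcal V^n}\cap\ell_*$. The function $H$ is constant on $\ell_*$ up to $\lambda^{0.8N}$, and $c_N$ lies to the left of $\ell_*$. So $H(w)\ge t_2-\lambda^{0.7N}$. Then $H(w_N)\le t_2-\lambda^{N/10}/2$. The point $\beta_N$, which is within $\lambda^{0.8N}$ of $w_N$, then lies in $\operatorname{int}S(\ell_*)$. This contradicts Proposition 8.1. Thus $\overline{\mathcal V^n}\subset\operatorname{int}S(\ell_*)$.

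For $0<i<N$, the connected set $F^i(\mathcal V^n)$ contains $c_{i-N}\notin\operatorname{int}S(\ell_*)$. If it met $\mathcal V^n$, it would meet $\ell_*$. Some $F^N$-orbit in $\mathcal V^n$ would then accumulate on the orbit of $\beta$, which misses $\overline{\mathcal V^n}$. So $\mathcal V^n$ is $R_n$-periodic.

**Proof of ii).** The map $(\Psi^n)^{-1}$ is the flow of $dx/dy=\xi_n$, started on the $x$-axis. So Lemma 8.2 bounds $(\Psi^n)^{\pm1}$ in $C^{r-1}$.

Let $\psi_n$ be the first coordinate of $\Psi^n$. The difference $\psi_n-\psi_{n-1}$ vanishes on the $x$-axis, and on $\mathcal V^n$ it satisfies
$$(\partial_y+\xi_n\partial_x)(\psi_n-\psi_{n-1})=-(\xi_n-\xi_{n-1})\,\partial_x\psi_{n-1}.$$
By (3.2) and (8.1), $\|\psi_{n-1}\|_{C^r}\le\lambda^{-O(\sigma)R_{n-1}}$. Integrating along the leaves and using Lemma 8.2 gives
$$\|\Psi^n-\Psi^{n-1}\|_{C^{r-1}}\le\lambda^{(1-O(\sigma))R_{n-1}}.$$
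Since $\sigma$ is small in terms of $\eta$ and $r$, the proof is complete. ∎
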